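\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Divergent integrals and small level curves]
{Divergent integrals and Cauchy's formula\\ on small level curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the formulas of Felder and Kazhdan for the
  logarithmic divergence of the integral of a meromorphic times an
  antimeromorphic form, and for the dependence of its finite part on
  the cut-off. The analysis consists of Taylor's formula, Cauchy's
  formula and one application of Green's formula in the plane. The
  same method gives a short proof of their theorem on Riemann mappings
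  of small domains.
\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Consider a smooth hypersurface $D$ in a compact complex manifold $X$
of dimension $n$, and meromorphic $n$-forms
\[
  \alpha\in\Gamma(X,\Omega^n_X(mD)),\qquad
  \beta\in\Gamma(X,\Omega^n_X(D)).
\]
The product $\alpha\wedge\bar\beta$ is in general not integrable near
$D$. One therefore removes a tube $\lambda<\epsilon$, where the
cut-off function $\lambda$ is locally a smooth positive multiple of
the modulus of an equation of $D$. Motivated by calculations of Witten
in superstring theory \cite{Witten}, Felder and Kazhdan \cite{FK1}
proved that
\begin{equation}\label{e-1}
  \frac1{2\pi i}\int_{\lambda\geq\epsilon}\alpha\wedge\bar\beta
  =2(-1)^{n-1}\log\epsilon\int_D\Res\alpha\wedge\overline{\Res\beta}
  +I_1(\lambda)+O(\epsilon),
\end{equation}
and that for every smooth real function $\varphi$,
\begin{equation}\label{e-2}
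  I_1(e^\varphi\lambda)=I_1(\lambda)-2(-1)^{n-1}
  \int_D\Res_\partial(\varphi\alpha)\wedge\overline{\Res\beta}.
\end{equation}
Here $\Res$ denotes the Leray residue and $\Res_\partial$ their
residue of Dolbeault forms. We give an elementary proof of both
formulas, including the version for smooth $\alpha$ with compact
support on an arbitrary $X$. The error term comes out as
$O(\epsilon^2)$.

The proof in \cite{FK1} replaces $\lambda^2$ by a real analytic
function and straightens the curves $\lambda=\epsilon$ by Riemann
mappings, whose behaviour at $\epsilon=0$ is controlled by a fixed
point argument in a Banach space. In \cite{FK2} the same authors
recover their formulas from a general theory, based on the Morse--Bott
lemma and on the meromorphic continuation of
$\int\lambda^s\alpha\wedge\bar\beta$. Lennartsson \cite{Lennartsson}
takes this continuation as the regularization and treats normal
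crossings. Svensson \cite{Svensson} treats singular spaces, and
relates the continuation to the cut-off integral by a Mellin
transform.

We work directly with the cut-off integral, and we neither straighten
the level curves nor continue analytically. On a line transversal to
$D$, write $\lambda=h|z|$. The equation of the level curve can be read
in two ways:
\begin{equation}\label{e-3}
  \log|z|^2=2\log\epsilon-2\log h,\qquad\qquad
  \bar z=\frac{\epsilon^2}{h^2z}.
\end{equation}
Up to a bounded form, the integrand has an explicit primitive
containing $\log|z|^2$. The first identity turns its boundary value
into the two terms of \eqref{e-1} and \eqref{e-2} at once. It also
explains why the dependence on $\varphi$ is linear. The second
identity shows that all other terms are negligible. It exchanges a
factor $\bar z$ for a factor $\epsilon^2$ and one more order of pole,
a net gain of $\epsilon$, and it can be used as often as we like.

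On circles, the substitution $\bar z=\epsilon^2/z$ is the classical
use of the Schwarz function \cite{Davis}, and our Lemma \ref{l-cauchy}
is the familiar computation of a residue current, see \cite{HL} and
\cite[Lemma 2.2]{LiZhou}. The point here is that the substitution,
iterated, works for any smooth $h$.

Section \ref{s-2} recalls the residues that occur in the theorems,
which are stated in Section \ref{s-3}. We include the standard
verifications, so that no result of \cite{FK1} is assumed. The proof
itself is the one-variable calculation of Section \ref{s-4}, followed
by Fubini's theorem in Section \ref{s-5}. In Section \ref{s-6}, which
is not needed for the rest, we deduce the theorem of \cite{FK1} on
Riemann mappings from the same iteration.

\section{Residues}\label{s-2}
Throughout, $D$ is a closed smooth hypersurface in an $n$-dimensional
complex manifold $X$. An \emph{adapted chart} is a system of
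holomorphic coordinates $(z,y)=(z,y_2,\dots,y_n)$ in which
$D=\{z=0\}$. We put $dy=dy_2\wedge\dots\wedge dy_n$. For a smooth
function $G$ of $z$ and $k\geq1$, let
\[
  \rho_k(G)=\frac{1}{(k-1)!}\,\partial_z^{k-1}G\big|_{z=0}.
\]
This is the coefficient of $z^{k-1}\bar z^0$ in the Taylor series of
$G$.

\subsection{Logarithmic forms}
A smooth form $\alpha$ on $X\smallsetminus D$ has a \emph{pole of
  order at most $m$} if $z^m\alpha$ extends smoothly in every adapted
chart. Supports are always closed in $X$. We write
$\Gamma_c(X,\mathcal A_X^{n,0}(mD))$ for the space of such forms of
type $(n,0)$ with compact support.

A form is \emph{logarithmic} if it is locally
$\frac{dz}z\wedge\sigma+\tau$ with $\sigma,\tau$ smooth. Its
Poincar\'e residue is the form $\sigma|_D$, which does not depend on
the choices. The map $\Res$ anticommutes with $d$ and $\partial$, and
sends type $(p,q)$ to type $(p-1,q)$. The Leray residue of a closed
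form on $X\smallsetminus D$ is the de Rham class of the Poincar\'e
residue of any cohomologous closed logarithmic form \cite{Leray}.

The following reduction of poles is standard, compare \cite{Leray} and
\cite[Lemma A.1.5]{Hennings}.

\begin{lemma}\label{l-pole}
  Let $\delta$ be $d$ or $\partial$. Let $\alpha$ have compact support
  and a pole of finite order, and suppose that $\delta\alpha$ is
  logarithmic. Then $\alpha-\delta\gamma$ is logarithmic for some
  $\gamma$ with compact support and a pole of finite order. If
  $\alpha$ has type $(p,0)$ and $\delta=\partial$, we can take
  $\gamma$ of type $(p-1,0)$.
\end{lemma}
\begin{proof}
  Let $\mathcal L_k$ consist of the forms that are locally $z^{-k}$
  times a logarithmic form. Patch the fields $z\partial_z$ of adapted
  charts by a partition of unity. This gives a $(1,0)$ vector field
  $v$ such that, in any adapted chart, $v(z)=z+z^2c$ and $v(y_i)=zc_i$
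  with $c,c_i$ smooth. The contraction $\iota$ with $v$ preserves
  $\mathcal L_0$. The derivation $L=\delta\iota+\iota\delta$ sends
  smooth functions and the forms
  $dz/z$, $dy_i$, $d\bar z$, $d\bar y_i$ into $\mathcal L_{-1}$, and
  $Lz^{-k}=-kz^{-k}(1+zc)$. Hence
  $(L+k)\mathcal L_k\subset\mathcal L_{k-1}$. If
  $\alpha\in\mathcal L_k$ with $k\geq1$, then
  \[
    \alpha+\tfrac1k\delta\iota\alpha
    =\tfrac1k(L+k)\alpha-\tfrac1k\iota\delta\alpha\in\mathcal L_{k-1}.
  \]
  This form has the same differential as $\alpha$, and we conclude by
  induction on $k$.
\end{proof}

\subsection{The Dolbeault residue}
An $(n,0)$-form is $\partial$-closed, so the lemma applies to it.
\begin{definition}[\cite{FK1}]
  Let $\alpha\in\Gamma_c(X,\mathcal A_X^{n,0}(mD))$, and write
  $\alpha=\alpha_1+\partial\gamma$ as in Lemma \ref{l-pole}, with
  $\alpha_1$ logarithmic. Then $\Res_\partial\alpha$ is the class of
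  $\Res\alpha_1$ modulo the forms $\partial\eta$, where $\eta$ is a
  compactly supported $(n-2,0)$-form on $D$.
\end{definition}
Two choices of $\alpha_1$ differ by a logarithmic form
$\partial\gamma'$. By the lemma applied to $\gamma'$ we may take
$\gamma'$ logarithmic, and then
$\Res\partial\gamma'=-\partial\Res\gamma'$. So the class is well
defined.

If $a$ is a smooth function with compact support in an adapted chart,
then
\begin{equation}\label{e-local}
  \Res_\partial\Bigl(a\,\frac{dz}{z^m}\wedge dy\Bigr)=\rho_m(a)\,dy,
  \qquad m\geq1.
\end{equation}
This follows by induction on $m$ from
$\partial(az^{-j}dy)=(z^{-j}\partial_za-jz^{-j-1}a)\,dz\wedge dy$.

\subsection{Relation with the Leray residue}\label{ss-leray}
Suppose that $X$ is compact and $\alpha$ is meromorphic, so that
$d\alpha=0$. Lemma \ref{l-pole} gives $\alpha=\alpha_1+d\gamma$, and
$\Res\alpha_1$ represents the Leray residue of $\alpha$. The $(n,0)$
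part of this equation is
$\alpha=\alpha_1^{n,0}+\partial\gamma^{n-1,0}$. Thus the $(n-1,0)$
part of $\Res\alpha_1$ represents $\Res_\partial\alpha$.

\section{Divergent integrals}\label{s-3}
\begin{definition}
  A smooth positive function $\lambda$ on $X\smallsetminus D$ is a
  \emph{cut-off function} if, in every adapted chart, $\lambda=h|z|$
  with $h$ smooth and positive on the whole chart.
\end{definition}

The next two statements are Theorems 3.2 and 3.3 of \cite{FK1}, with
$O(\epsilon^2)$ in place of $O(\epsilon)$.

\begin{theorem}\label{t-compact}
  Suppose that $X$ is compact and $m\geq0$. Let
  $\alpha\in\Gamma(X,\Omega^n_X(mD))$ and
  $\beta\in\Gamma(X,\Omega^n_X(D))$. For every cut-off function
  $\lambda$ there is a number $I_1(\lambda)$ such that \eqref{e-1}
  holds as $\epsilon\to0$, with error $O(\epsilon^2)$. These numbers
  satisfy \eqref{e-2} for all $\varphi\in C^\infty(X,\mathbb R)$.
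\end{theorem}

The form $\overline{\Res\beta}$ is closed and of type $(0,n-1)$. Its
product with $d\eta$ or $\partial\eta$ is therefore exact, and the
integrals over $D$ do not depend on the representatives of the
residues.

\begin{theorem}\label{t-main}
  Let $X$ be any complex manifold and $m\geq0$. Let
  $\alpha\in\Gamma_c(X,\mathcal A_X^{n,0}(mD))$ and
  $\beta\in\Gamma(X,\Omega^n_X(D))$.
  \begin{enumerate}
  \item[(i)] For every cut-off function $\lambda$ there is a number
    $J(\lambda)$ such that, as $\epsilon\to0$,
    \[
      \frac{(-1)^{n-1}}{2\pi i}\int_{\lambda\geq\epsilon}
      \alpha\wedge\bar\beta
      =2\log\epsilon\int_D\Res_\partial\alpha\wedge\overline{\Res\beta}
      +J(\lambda)+O(\epsilon^2).
    \]
  \item[(ii)] For every $\varphi\in C^\infty(X,\mathbb R)$,
    \[
      J(e^\varphi\lambda)=J(\lambda)
      -2\int_D\Res_\partial(\varphi\alpha)\wedge\overline{\Res\beta}.
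    \]
  \end{enumerate}
\end{theorem}

Theorem \ref{t-compact} is a special case, with $I_1=(-1)^{n-1}J$.
Indeed, only the $(n-1,0)$ part of a form pairs with
$\overline{\Res\beta}$, so by \S\ref{ss-leray} the Leray residue can
be substituted for $\Res_\partial\alpha$ in (i).

\section{Integrals over small level curves}\label{s-4}
Let $h$ be a smooth positive function on the closed unit disk
$\Delta\subset\mathbb C$, and put
\[
  C_\epsilon=\{z\in\Delta: h|z|=\epsilon\},\qquad
  \Delta_\epsilon=\{z\in\Delta: h|z|\geq\epsilon\}.
\]
On $C_\epsilon$, the modulus $|z|$ lies between $\epsilon/\max h$ and
$\epsilon/\min h$. In polar coordinates we have
$\partial_r(rh)\geq\frac12\min h$ for small $r$. So for small
$\epsilon$ the set $C_\epsilon$ is a smooth graph $r=r(\theta)$, with
$r'=-r\,\partial_\theta h/\partial_r(rh)=O(\epsilon)$. It is thus a
Jordan curve around $0$ of length $O(\epsilon)$. We orient it
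counterclockwise.

In this section the implied constants, and the range of admissible
$\epsilon$, depend only on the order of the pole, on a lower bound for
$h$, and on bounds for finitely many derivatives of the given
functions. The estimates are therefore uniform in smooth families with
compact parameter set.

\begin{prop}\label{p-plane}
  Let $g\in C^\infty(\Delta)$ and $m\geq1$. Then
  \[
    \frac1{2\pi i}\int_{\Delta_\epsilon}g\,\frac{dz\wedge d\bar z}{z^m\bar z}
    =2\rho_m(g)\log\epsilon-2\rho_m(g\log h)+c(g)+O(\epsilon^2),
  \]
  where $c(g)$ is independent of $h$ and $\epsilon$.
\end{prop}

We first show that Cauchy's formula holds approximately on
$C_\epsilon$ for functions that are not holomorphic.

\begin{lemma}\label{l-cauchy}
  Let $G\in C^\infty(\Delta)$ and $k\geq1$. Then
  \[
    S_k(G):=\frac1{2\pi i}\int_{C_\epsilon}G\,\frac{dz}{z^k}
    =\rho_k(G)+O(\epsilon^2).
  \]
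\end{lemma}
\begin{proof}
  By Taylor's formula, $G=P(z)+\bar z\,Q(z,\bar z)+O(|z|^{k+1})$ with
  polynomials $P,Q$. The remainder contributes $O(\epsilon^2)$, and
  $P$ contributes $\rho_k(G)$ by Cauchy's formula. In the middle term
  we substitute $\bar z=\epsilon^2/(h^2z)$. With $G_1=Q/h^2$, which is
  smooth and independent of $\epsilon$, we get
  \[
    S_k(G)=\rho_k(G)+O(\epsilon^2)+\epsilon^2S_{k+1}(G_1).
  \]
  Apply the same identity to $S_{k+1}(G_1)$, and so on. After $j$
  steps,
  \[
    S_k(G)=\rho_k(G)+O(\epsilon^2)+\epsilon^{2j}S_{k+j}(G_j)
  \]
  for a smooth function $G_j$. The trivial bound
  $S_{k+j}(G_j)=O(\epsilon^{1-k-j})$ shows that the last term is
  $O(\epsilon^{1-k+j})$. Take $j=k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-plane}]
  Put $\omega=z^{-m}\bar z^{-1}dz\wedge d\bar z$, and let
  $T=\sum_{r+s\leq m}g_{rs}z^r\bar z^s$ be the Taylor polynomial of
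  $g$ of degree $m$. The form $(g-T)\omega$ is bounded and
  $\Delta\smallsetminus\Delta_\epsilon$ has area $O(\epsilon^2)$. So
  \[
    \int_{\Delta_\epsilon}(g-T)\,\omega
    =\int_\Delta(g-T)\,\omega+O(\epsilon^2).
  \]
  To integrate $T\omega$, set
  \[
    \Psi=P\log|z|^2+U,\qquad P=\sum_r g_{r0}z^r,\qquad
    U=\sum_{r}\sum_{s\geq1}\frac{g_{rs}}s\,z^r\bar z^s,
  \]
  where the sums run over the coefficients of $T$. Then
  $\bar z\,\partial_{\bar z}\Psi=T$, that is,
  $T\omega=-d(\Psi z^{-m}dz)$. Green's formula gives
  \[
    \int_{\Delta_\epsilon}T\omega
    =\int_{C_\epsilon}\Psi\,\frac{dz}{z^m}
    -\int_{|z|=1}\Psi\,\frac{dz}{z^m}.
  \]
  The last integral does not involve $h$ or $\epsilon$. On
  $C_\epsilon$ we have, by \eqref{e-3},
  \[
    \Psi=2P\log\epsilon+(U-2P\log h).
  \]
  Apply Cauchy's formula to the first summand and Lemma
  \ref{l-cauchy} to the second:
  \[
    \frac1{2\pi i}\int_{C_\epsilon}\Psi\,\frac{dz}{z^m}
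    =2\rho_m(P)\log\epsilon+\rho_m(U-2P\log h)+O(\epsilon^2).
  \]
  Finally, $\rho_m$ vanishes on smooth multiples of $\bar z$ and on
  smooth functions that are $O(|z|^m)$. Hence $\rho_m(U)=0$, and $P$
  can be replaced by $g$ in both remaining terms.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-5}
We may assume $m\geq1$. Both assertions are additive in $\alpha$, and
they are obvious if the support of $\alpha$ misses $D$. By a partition
of unity we may therefore suppose that $\alpha$ is supported in
$\{|z|<1\}\times V$, inside an adapted chart containing
$\Delta\times\overline V$. Here $V\subset\mathbb C^{n-1}$ is open and
bounded. Write
\[
  \alpha=a\,\frac{dz}{z^m}\wedge dy,\qquad
  \beta=b\,\frac{dz}{z}\wedge dy,\qquad \lambda=h|z|,
\]
with $a$ smooth and $b$ holomorphic. Then
\[
  (-1)^{n-1}\alpha\wedge\bar\beta
  =a\bar b\,\frac{dz\wedge d\bar z}{z^m\bar z}\wedge dy\wedge d\bar y.
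\]
We have $\partial_z\bar b=0$ and $\Res\beta=b(0,y)\,dy$. So for every
smooth function $\psi$ on the chart, \eqref{e-local} gives
\[
  \int_V\rho_m(\psi a\bar b)\,dy\wedge d\bar y
  =\int_D\Res_\partial(\psi\alpha)\wedge\overline{\Res\beta}.
\]
Now apply Proposition \ref{p-plane} to $g=a\bar b$ for each fixed $y$,
and integrate over $V$. The error is uniform in $y\in\overline V$.
Using the last formula with $\psi=1$ and $\psi=\log h$, we obtain (i)
with
\[
  J(\lambda)=\int_Vc(a\bar b)\,dy\wedge d\bar y
  -2\int_D\Res_\partial(\alpha\log h)\wedge\overline{\Res\beta}.
\]
The first term does not depend on $\lambda$. Multiplying $\lambda$ by
$e^\varphi$ adds $\varphi$ to $\log h$, which proves (ii). \qed

\section{Riemann mappings of small domains}\label{s-6}
Let $k=\sum c_{r,s}z^r\bar z^s$ be positive and real analytic near
$0\in\mathbb C$, and put $\mu=k|z|^2$. Take $h=\sqrt k$ in Section
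\ref{s-4}, with a small disk in place of $\Delta$. For small
$\epsilon$, the domain $E_\epsilon=\{\mu<\epsilon^2\}$ is the interior
of the curve $C_\epsilon$. The following statement combines Theorems
4.1 and 4.2 of \cite{FK1}.

\begin{theorem}
  There is a function $\Phi(\epsilon,z)$, holomorphic on a polydisk
  around $(0,0)$ and even in $\epsilon$, with the following
  properties. For small $\epsilon>0$, the map $\Phi(\epsilon,\cdot)$
  sends $E_\epsilon$ biholomorphically onto the disk $|w|<\epsilon$,
  fixes $0$, and has positive derivative there. Moreover,
  \[
    \Phi(0,z)=c_{0,0}^{-1/2}\sum_{r\geq0}c_{r,0}z^{r+1}.
  \]
\end{theorem}

Following Riemann, we look for $\Phi$ in the form $ze^u$, so that $u$
solves a linear Dirichlet problem. We solve it by iterating the
Fischer decomposition of a series into a harmonic part and a multiple
of $|z|^2$, see \cite{Shapiro}. As in Lemma \ref{l-cauchy}, each step
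produces a factor $\epsilon^2$.

\begin{proof}
  For a series $F=\sum F_{rs}z^r\bar z^s$ put
  $\|F\|=\sum|F_{rs}|R^{r+s}$. This norm is submultiplicative and
  bounds $|F|$ on $|z|\leq R$. Fix $R$ so small that, on this disk,
  $\log k$ and $1/k$ are given by series of finite norm. If $F$ is
  real valued, then $F=2\operatorname{Re}AF+|z|^2BF$, where
  \[
    AF=\tfrac12F_{00}+\sum_{r\geq1}F_{r0}z^r,\qquad
    BF=\sum_{r,s\geq1}F_{rs}z^{r-1}\bar z^{s-1}.
  \]
  The function $BF$ is again real valued, $\|AF\|\leq\|F\|$, and
  $\|BF\|\leq R^{-2}\|F\|$. Define $F^{(0)}=\log k$ and
  $F^{(j+1)}=k^{-1}BF^{(j)}$. With $M=R^{-2}\|1/k\|$ we have
  \[
    F^{(j)}=2\operatorname{Re}AF^{(j)}+\mu F^{(j+1)},\qquad
    \|F^{(j)}\|\leq M^j\|\log k\|.
  \]
  Hence $u(t,z)=\sum_{j\geq0}t^jAF^{(j)}(z)$ is holomorphic for
  $|t|<1/M$ and $|z|<R$. Since $\mu=\epsilon^2$ on $C_\epsilon$,
  iterating the identity for $F^{(j)}$ gives
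  $\log k=2\operatorname{Re}u(\epsilon^2,z)$ on this curve, provided
  $\epsilon^2<1/M$.

  Put $\Phi(\epsilon,z)=z\exp u(\epsilon^2,z)$. Then
  $|\Phi|^2=k|z|^2=\epsilon^2$ on $C_\epsilon$, and the only zero of
  $\Phi(\epsilon,\cdot)$ is a simple one at $0$. By the maximum
  principle, $\Phi(\epsilon,\cdot)$ maps $E_\epsilon$ into
  $|w|<\epsilon$. By Rouch\'e's theorem it takes each value in this
  disk exactly once. Its derivative at $0$ is positive, because
  $u(\epsilon^2,0)$ is real. Finally, setting $\bar z=0$ in the series
  of $\log k$ gives
  \[
    u(0,z)=A\log k=\log\sum_{r\geq0}c_{r,0}z^r-\tfrac12\log c_{0,0},
  \]
  and the formula for $\Phi(0,z)$ follows.
\end{proof}

\end{document}
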